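\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Graphs with integral flow roots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C31; Secondary 05B35, 05C21}
\keywords{Flow polynomials, flow roots, chordal graphs, cographic matroids}

\begin{abstract}
Kung and Royle proved that a bridgeless graph has only integral flow roots exactly when it is dual to a planar chordal graph. We give a short proof. One splitting lemma carries out the reductions, and the graphs that do not split are found by summing $(\lambda-1)(\lambda-2)$ and $(\lambda-2)(\lambda-3)$ over the roots. A few more lines give the recent theorem of Zhang and Dong that real roots suffice.
\end{abstract}

\maketitle

\section{Introduction}

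When a counting polynomial splits into linear factors over the integers, one hopes for a structural reason. For the \emph{chromatic polynomial} $P(H;\lambda)$, which counts the proper $\lambda$-colorings of a graph $H$, one such reason is that $H$ is \emph{chordal}: every cycle of length at least $4$ has a \emph{chord}, an edge joining two of its non-consecutive vertices. Some non-chordal graphs also have integral chromatic roots, although no planar ones do (Dong and Koh \cite{DK}).

The \emph{flow polynomial} $F(G;\lambda)$ counts the nowhere-zero flows on $G$ with values in an abelian group of order $\lambda$ (Tutte \cite{Tutte}), and its roots are the \emph{flow roots} of $G$. Here Kung and Royle \cite{KR} found a complete answer.

\begin{theorem}[Kung and Royle]\label{graphmain}
A bridgeless graph has only integral flow roots if and only if it is the dual of a planar chordal graph.
\end{theorem}

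Their proof bounds the number of $3$-edge cuts by optimizing a symmetric function of the roots, and then decomposes the graph along such a cut. It needs the fact that $1$ is a simple root for a connected matroid, and it treats the duals of $2$-trees separately. Dong \cite{Dong} added a reduction across a vertex and an edge, and analyzed the irreducible graphs by means of Newton's inequality and zero-free intervals. Zhang and Dong \cite{ZD} recently showed that ``integral'' can be weakened to ``real''. Their argument uses Theorem~\ref{graphmain}, estimates from \cite{Dong}, and results on the location of flow roots.

We keep the plan of counting $3$-edge cuts from \cite{KR}, and we use essentially the irreducible graphs of \cite{Dong}. The simplification lies in three places. First, one lemma handles components, cut-vertices, $2$-edge cuts, $3$-edge cuts and the duals of $2$-trees, with no embeddings to keep track of. Second, the optimization is replaced by the remark that a product of two consecutive integers is nonnegative, and nothing is needed about the roots except that $1$ is among them. Third, the resulting inequalities are linear, and a degree count then leaves only $K_4$. The same proof gives the theorem of Zhang and Dong, at the cost of one paragraph in Section~\ref{real}. We assume only the standard facts recalled at the start of Section~\ref{prelim}.

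\section{Preliminaries}\label{prelim}

Graphs are finite and may have loops and parallel edges. Sets of edges of $G=(V,E)$ are regarded as vectors in $\mathbb{F}_2^E$. A \emph{cut} is the set of all edges between $X$ and $V\setminus X$, for some $X\subseteq V$. When $X=\{x\}$, it is the \emph{star} of $x$. The cuts form the \emph{cut space} $B(G)$. The stars span $B(G)$ and sum to zero, so any one of them may be omitted from the spanning set. The \emph{cycle space} $Z(G)$ consists of the edge sets that give every vertex even degree.

A \emph{dual} of $G$ is a graph $H$ with edge set $E$ and $Z(H)=B(G)$. Equivalently, the cycle matroid $M(H)$ is the cocycle matroid $M^\perp(G)$, which is the meaning used in \cite[Theorem 5.1]{KR}. The relation is symmetric, and by Whitney's theorem \cite{Whitney} a graph has a dual if and only if it is planar. Thus a chordal dual is automatically planar. For connected $G$, one may equally well use the geometric dual of a plane embedding. Indeed, all duals have the same cycles, and a cycle has a chord exactly when it is the sum of two shorter cycles that share a single edge.

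Let $G$ be bridgeless, so that $M^\perp(G)$ and all duals of $G$ are loopless. The matroid $M^\perp(G)$ is binary, and its circuits are the minimal nonempty cuts. If its rank is $r$, then
\begin{equation}\label{expansion}
F(G;\lambda)=\sum_{S\subseteq E}(-1)^{|S|}\lambda^{r-\operatorname{rank}(S)}
\end{equation}
(see \cite{BO}). So $F(G;\lambda)$ is monic of degree $r$ with integer coefficients, and $F(G;1)=0$ if $E\ne\emptyset$. If $H$ is a dual of $G$ with $c$ components, then $P(H;\lambda)=\lambda^cF(G;\lambda)$.

The vertices of a loopless chordal graph $H$ can be ordered so that the earlier neighbors of each vertex form a clique (Dirac \cite{Dirac}). Coloring in this order gives $P(H;\lambda)=\prod_i(\lambda-d_i)$, where the $d_i$ are the sizes of these cliques. This proves the ``if'' half of Theorem~\ref{graphmain}.

Now let $G$ be loopless and bridgeless, with $n$ vertices. For $X\subsetneq V$, form $G_X$ by identifying all vertices outside $X$ and deleting the resulting loops. Its edge set $E_X$ consists of the edges of $G$ with an end in $X$. Its cut space is spanned by the stars in $G$ of the vertices in $X$. In particular $B(G_X)\subseteq B(G)$, so $G_X$ is bridgeless.

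Let $X$ and $Y$ be disjoint sets of at most $n-2$ vertices each, and let $L$ be the set of edges between them. We call $(X,Y)$ a \emph{splitting} if either
\begin{enumerate}
\item[(a)] $X\cup Y$ omits exactly one vertex and $|L|\le 1$, or
\item[(b)] $X\cup Y=V$ and $|L|=3$.
\end{enumerate}
In both cases $G_X$ and $G_Y$ have fewer vertices than $G$, and
\begin{equation}\label{sum}
E_X\cup E_Y=E,\qquad E_X\cap E_Y=L,\qquad B(G)=B(G_X)+B(G_Y).
\end{equation}
In case (b), $L$ is a cut of both $G_X$ and $G_Y$.

\begin{lemma}\label{split}
Let $(X,Y)$ be a splitting of a loopless bridgeless graph $G$.
\begin{enumerate}
\item[(i)] We have $F(G_X;\lambda)F(G_Y;\lambda)=q(\lambda)F(G;\lambda)$, where $q(\lambda)$ is $1$, $\lambda-1$ or $(\lambda-1)(\lambda-2)$ according as $|L|$ is $0$, $1$ or $3$.
\item[(ii)] If $G_X$ and $G_Y$ have chordal duals, then so does $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
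(i) It is enough to take $\lambda=2^k$ with $k\ge2$. A flow with values in $\mathbb{F}_2^k$ is a function on the edges that sums to zero on every cut. By \eqref{sum}, a nowhere-zero flow on $G$ is a pair of nowhere-zero flows on $G_X$ and $G_Y$ that agree on $L$. The values on $L$ form the empty list, a nonzero vector, or a triple $(a,b,a+b)$ with $a,b$ linearly independent. There are $q=q(\lambda)$ such lists, and $GL_k(\mathbb{F}_2)$ permutes them transitively while preserving nowhere-zero flows. Each list therefore extends in $F(G_X;\lambda)/q$ ways to $G_X$ and in $F(G_Y;\lambda)/q$ ways to $G_Y$. Multiply, and sum over the $q$ lists.

(ii) Let $H_X$ and $H_Y$ be chordal duals. They are loopless, and in case (b) the set $L$ lies in both cycle spaces. So in each of them $L$ forms the empty graph, an edge or a triangle. Glue $H_X$ to $H_Y$ along this complete graph $K$, matching each edge of $L$ with itself. The result is a graph $H$ with edge set $E$.

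If a cycle of $H$ meets both $H_X-V(K)$ and $H_Y-V(K)$, it passes through two non-consecutive vertices of $K$ and so has a chord. Every other cycle lies in $H_X$ or $H_Y$, up to replacing edges by parallel ones. Hence $H$ is chordal.

Let $C\in Z(H)$. The sets $C\cap E_X$ and $C\setminus E_X$ have the same vertices of odd degree. These lie in $K$, so there are none or two. If there are two, add the edge of $K$ joining them to both sets, modulo $2$. This writes $C$ as a sum of members of $Z(H_X)$ and $Z(H_Y)$. Thus $Z(H)=Z(H_X)+Z(H_Y)$, which is $B(G)$ by \eqref{sum}.
\end{proof}

The product formulas in (i) are known; see \cite{Bry,SZ,Jackson} and \cite[Section 2]{Dong}. Counting flows in $\mathbb{F}_2^k$ to prove the formula in case (b) is suggested in \cite[Section 2]{KR}. Gluing chordal graphs along a clique goes back to \cite{Dirac}.

\section{Polynomials with only real roots}\label{real}

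Theorem~\ref{graphmain} needs only the integral case of the next lemma, which is the first sentence of the proof.

\begin{lemma}\label{roots}
Let $p$ be a monic polynomial with integer coefficients whose roots $\lambda_1,\dots,\lambda_d$ are all real. Then, for every integer $k$,
\[
\sum_{i=1}^d(\lambda_i-k)(\lambda_i-k-1)\ge0.
\]
\end{lemma}

\begin{proof}
If the roots are integers, each term is a product of consecutive integers and so is nonnegative.

In general, divide out all factors $\lambda-k$ and $\lambda-k-1$ from $p$. The coefficients remain integers and the sum is unchanged. Each remaining term $y_i=(\lambda_i-k)(\lambda_i-k-1)$ is nonzero and at least $-1/4$, and $\prod y_i=p(k)p(k+1)$ is a nonzero integer. We have $y_i\ge\log|y_i|$: this is familiar when $y_i>0$, and otherwise $\log|y_i|\le-\log4<-1/4\le y_i$. Hence $\sum y_i\ge\log|p(k)p(k+1)|\ge0$.
\end{proof}

The second paragraph is a simple instance of the auxiliary function method for totally real algebraic integers (see Smyth \cite{Smyth}). For flow roots, the idea of exploiting a product that is a nonzero integer is due to Zhang and Dong \cite{ZD}, who apply the arithmetic-geometric mean inequality to the factors of $F'(G;1)$.

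\section{Three-element circuits}

In a $3$-edge-connected graph $G$, the cuts of size $3$ are the three-element circuits of $M^\perp(G)$. As in \cite{KR}, we read their number from the third coefficient of the flow polynomial.

\begin{lemma}\label{count}
Let $G$ be a $3$-edge-connected graph with $n\ge2$ vertices, $m$ edges and $\gamma$ cuts of size $3$. If its flow roots are real, then
\[
\gamma\ge n-1\qquad\text{and}\qquad\gamma+m\ge3n-2.
\]
\end{lemma}

\begin{proof}
The matroid $M^\perp(G)$ is simple and binary, of rank $r=m-n+1\ge2$. Its subsets of rank $1$ are the singletons, and its subsets of rank $2$ are the pairs and the three-element circuits. By \eqref{expansion},
\[
F(G;\lambda)=\lambda^r-m\lambda^{r-1}+\left(\binom m2-\gamma\right)\lambda^{r-2}-\cdots.
\]
The roots therefore satisfy $\sum\lambda_i=m$ and $\sum\lambda_i^2=m+2\gamma$, and so
\begin{align*}
\sum(\lambda_i-1)(\lambda_i-2)&=2\gamma-2m+2r=2(\gamma-n+1),\\
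\sum(\lambda_i-2)(\lambda_i-3)&=2\gamma-4m+6r=2(\gamma+m-3n+3).
\end{align*}
The first sum is nonnegative by Lemma~\ref{roots}. The second is at least $2$: one root equal to $1$ contributes $2$, and Lemma~\ref{roots} applies to $F(G;\lambda)/(\lambda-1)$.
\end{proof}

With $m=3r-3-\delta$, the second inequality reads $\gamma\ge3r-5-2\delta$. This is the bound obtained for integral roots, under further hypotheses, in \cite[Lemma 4.2]{KR}. For nonseparable graphs, the first inequality can also be deduced by combining estimates in \cite{Dong} and \cite{ZD}.

\section{Graphs with integral flow roots}

The remaining half of Theorem~\ref{graphmain} is contained in the following statement, first proved for real roots in \cite{ZD}.

\begin{theorem}\label{main}
A bridgeless graph with only real flow roots has a chordal dual.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $n$ vertices and $m$ edges, where $n$ is as small as possible. We may assume that $G$ is loopless, since a loop multiplies the flow polynomial by $\lambda-1$ and can be added to a chordal dual as an isolated edge.

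If $n\le2$, then $G$ consists of $m\ne1$ parallel edges. Lemma~\ref{count} excludes $m\ge4$, because then $\gamma=0$. For $m=0,2,3$, a chordal dual is a vertex, a $2$-cycle or a triangle. So $n\ge3$.

The graph $G$ has no splitting. Otherwise $G_X$ and $G_Y$ would have real flow roots by Lemma~\ref{split}(i), hence chordal duals by minimality, and Lemma~\ref{split}(ii) would give a chordal dual of $G$. This means that
\begin{enumerate}
\item[(A)] for every vertex $v$, each partition of $V\setminus\{v\}$ into two nonempty sets is crossed by at least two edges;
\item[(B)] every cut of size $3$ is the star of a vertex of degree $3$.
\end{enumerate}
It follows that $G$ is $3$-edge-connected. Indeed, let $V$ be partitioned into nonempty sets $X$ and $Y$ with $|Y|\ge2$. By (A), some edge joins $X$ to a vertex $v\in Y$, and by (A) again, two more join $X$ to $Y\setminus\{v\}$. Also, no vertex $u$ of degree $3$ is joined twice to a vertex $v$, since $u$ has degree at least $2$ in $G-v$ by (A).

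We now apply Lemma~\ref{count}. By (B) and the inequality $\gamma\ge n-1$, all vertices but at most one have degree $3$. Every edge thus has an end of degree $3$, so $G$ is simple. The remaining vertex then has degree at most $n-1$, which gives
\[
2m\le3(n-1)+(n-1).
\]
The second inequality yields $\gamma\ge3n-2-m\ge n$. By (B), $G$ is cubic and $\gamma=n$, and the same inequality becomes $n+\frac32n\ge3n-2$, that is, $n\le4$. Hence $G=K_4$. But $K_4$ is self-dual and chordal, a contradiction.
\end{proof}

The proof is equally valid with ``integral'' in place of ``real'' throughout, and it then uses only the trivial case of Lemma~\ref{roots}.

\section{Supersolvable matroids}

Stanley \cite{Stanley} showed that the cycle matroid of a chordal graph is supersolvable, and that the characteristic polynomial of a supersolvable matroid has integral roots. Theorem~\ref{main} therefore recovers the equivalence, from \cite{KR} and \cite{ZD}, of four properties of a simple cographic matroid: having real characteristic roots, having integral characteristic roots, being supersolvable, and being the cycle matroid of a planar chordal graph.

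The proof of Lemma~\ref{count} applies to any simple binary matroid of rank $r\ge2$ with $m$ elements and real characteristic roots. It shows that such a matroid has at least $\max\{m-r,\,2m-3r+1\}$ three-element circuits. The opposing bound $\gamma\le n$ comes from (B) and is special to graphs, so our argument does not settle the conjecture in \cite[Section 6]{KR} on binary matroids with no $M(K_5)$-minor.

\end{document}
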